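\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.75]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
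\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Optimal pathwise regularity and higher integrability for a class of
semilinear dissipative SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marinelli and Scarpa proved that semilinear stochastic evolution equations
with a monotone drift of arbitrary growth and locally Lipschitz
Hilbert-Schmidt noise have a unique solution, with continuous paths in $L^2$
and time-integrable energy. We show that, under the same hypotheses and for
positive times, the paths belong to the Besov-Orlicz space
$B^{1/2}_{\Phi_2,\infty}$ of Brownian motion, and every power of the energy is
integrable. The estimates hold in $p$-th moment for all $p\in\,]0,\infty[$,
with constants independent of the nonlinearity. We characterize the initial
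data for which the path regularity extends to time zero. If the diffusion
coefficient is continuous in time, we also obtain L\'evy's modulus of
continuity with its exact constant. Finally, well-posedness is extended to
diffusion coefficients whose Lipschitz constant grows like an arbitrary power
of the energy.
\end{abstract}

\section{Introduction}
This paper deals with the stochastic evolution equation
\begin{equation}\label{eq:0}
dX+AX\,dt+\beta(X)\,dt\ni B(t,X)\,dW,\qquad X(0)=X_0,
\end{equation}
on $H:=L^2(D)$, with $D\subset\erre^d$ a smooth bounded domain. Here
$A:V\to V'$ is a linear coercive operator with sub-Markovian resolvent, not
necessarily symmetric, $\beta$ is a maximal monotone graph with domain $\erre$,
and $B$ is Hilbert-Schmidt with values in $H$. The hypotheses are listed in
\S\ref{sec:ass}.

Solutions with weakly continuous paths were constructed by Marinelli and Scarpa
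in \cite{MS18}. The main theorem of their subsequent paper \cite{MS} states
that, if $B$ is locally Lipschitz with linear growth and $X_0\in L^p(\Omega;H)$,
$p\in[0,\infty[$, there is a unique solution in
$L^p(\Omega;C([0,T];H)\cap L^2(0,T;V))$. Continuity is deduced there from weak
continuity and continuity of the norm, an argument that gives no modulus. Nor
can a modulus be read off the equation, whose drift is merely integrable in
time, with values in $V'+L^1(D)$.

Our aim is to find out how regular these solutions really are. We prove that,
away from $t=0$, one can replace $C([0,T];H)$ by the Besov-Orlicz space
$B^{1/2}_{\Phi_2,\infty}$, and $L^2(0,T;V)$ by $L^r$ for every finite $r$. This
requires no further hypothesis, no moment is lost, and the constants do not
depend on $\beta$. In particular, the paths are H\"older continuous of every
order below $1/2$. If $B$ is continuous in time, we show that
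\[
\lim_{h\to0}\ \sup_{\substack{s,t\in[\delta,b]\\ \abs{t-s}\le h}}
\frac{\norm{X_t-X_s}}{\sqrt{2h\log(1/h)}}
=\max_{t\in[\delta,b]}\norm{B(t,X_t)}_{\cL(U,H)}
\qquad\text{a.s.},\quad 0<\delta<b\le T,
\]
so the modulus cannot be improved. Without continuity in time, the
corresponding upper bound remains true for symmetric $A$, and we show that it
can fail otherwise. The integrability of the energy also allows us to weaken
the local Lipschitz condition of \cite{MS}.

\medskip

We now turn to related work. The space $B^{1/2}_{\Phi_2,\infty}$ was shown to
contain the Brownian paths by Ciesielski \cite{Cie}, and the paths of linear
parabolic stochastic convolutions by Ondrej\'at and Veraar \cite{OV}. Moduli of
continuity of $\ell^2$-valued Ornstein-Uhlenbeck processes are studied in
\cite{CCS}. For monotone equations in the classical variational setting, Breit
and Hofmanov\'a \cite{BH} obtained fractional Sobolev regularity in time. The
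closest nonlinear result we know is due to Wichmann \cite{Wic}, who proved
Besov-Orlicz regularity for the stochastic $p$-Laplace system. There the noise
is differentiable in space, so that the drift belongs to $L^2(0,T;H)$ by
\cite{Gess}. In our setting this property fails even for $\beta=0$. The recent
note \cite{Mar} treats drifts of arbitrary growth for non-variational $A$ and
additive noise, without a modulus of continuity in $H$. Higher integrability in
time is part of the linear theory of stochastic maximal regularity \cite{NVW};
see \cite{BV} for a small gain of integrability with rough coefficients.

The proofs compare $X$ with the deterministic flow, restarted at every time
scale, in the manner of Campanato's iteration. We measure regularity by the
$K$-functional of nonlinear interpolation theory \cite{DBre}, and use a form of
the regularizing effect of H.~Br\'ezis \cite{Bre} (for non-symmetric operators
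cf.~\cite{Sav}). The orthogonality argument in Lemma~\ref{lm:Lambda} is borrowed
from \cite{OV}. The energy is estimated through the distance of $X$ from its
sublevel sets, in the spirit of De Giorgi's method, together with a smoothing
device of Yamada-Watanabe type.

\medskip

The main theorem is stated in \S\ref{sec:ass}, and the comparison estimates are
derived in \S\ref{sec:comp}. Besov-Orlicz regularity and the exact modulus are
the subject of \S\ref{sec:path} and \S\ref{sec:levy}. The energy is estimated in
\S\ref{sec:en}, and well-posedness is proved in \S\ref{sec:wp}.

\section{Assumptions and preliminaries}\label{sec:ass}
\subsection{Notation and terminology}
The norm and scalar product of $H$ are $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$.
The Hilbert-Schmidt and operator norms on $\cL^2(U,H)$ are $\norm{\cdot}_2$ and
$\norm{\cdot}_\op$. For an $H$-valued process $Y$ we write
$Y_t^*:=\sup_{s\le t}\norm{Y_s}$ and $YG:=\ip{Y}{G\,\cdot}$. For small $h>0$ and
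an interval $E$, let
\[
\ell(h):=\sqrt{2h\log(1/h)},\qquad
\osc_E(u,h):=\sup\bigl\{\norm{u(t)-u(s)}:s,t\in E,\ \abs{t-s}\le h\bigr\}.
\]
Let $\Phi_2(x):=e^{x^2}-1$, and let $\norm{f}_{L^{\Phi_2}(E)}$ be the infimum of
all $c>0$ with $\int_E\Phi_2(\norm{f}/c)\,dt\le T$. For $\delta\in[0,T[$, the
seminorm of $B^{1/2}_{\Phi_2,\infty}(\delta,T;H)$ is
\[
[u]_\delta:=\sup_{0<h<T-\delta}h^{-1/2}
\norm{u(\cdot+h)-u}_{L^{\Phi_2}(\delta,T-h)}.
\]
If $u$ is continuous and $[u]_\delta<\infty$, then
$\osc_{[\delta,T]}(u,h)=O(\ell(h))$; see \cite[\S2.4]{OV}.

Let $\mu$ be a real continuous local martingale with $d[\mu]=g^2\,dt$, $g\ge0$.
L\'evy's theorem \cite[Theorem~1.1.1]{CR} and a time change show that, almost
surely, for all nondegenerate compact intervals $E$,
\begin{equation}\label{eq:levy}
\essinf_Eg\le\liminf_{h\to0}\frac{\osc_E(\mu,h)}{\ell(h)}
\le\limsup_{h\to0}\frac{\osc_E(\mu,h)}{\ell(h)}\le\esssup_Eg.
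\end{equation}

\subsection{Assumptions}
The hypotheses on $A$ and $\beta$ are those of \cite{MS}. The separable Hilbert
space $V$ is densely and compactly embedded in $H$, and $A\in\cL(V,V')$
satisfies:
\begin{itemize}
\item[(i)] $a(v):=\ip{Av}{v}\ge C\norm{v}_V^2$ for some $C>0$;
\item[(ii)] the part $A_2$ of $A$ in $H$ has an $m$-accretive extension $A_1$ to
$L^1(D)$;
\item[(iii)] the resolvents $(I+\lambda A_1)^{-1}$, $\lambda>0$, are
sub-Markovian;
\item[(iv)] a fixed power of these resolvents maps $L^1(D)$ boundedly to
$L^\infty(D)$.
\end{itemize}
By (i), we can fix $\kappa\ge1$ such that
$\abs{\ip{Au}{v}}\le\kappa\,a(u)^{1/2}a(v)^{1/2}$. Moreover $\beta=\partial j$,
where $j:\erre\to[0,\infty[$ is convex, $j(0)=0$, and
$\limsup_{\abs{r}\to\infty}j(r)/j(-r)<\infty$. We put $a:=+\infty$ on
$H\setminus V$ and define
\[
J(x):=\int_Dj(x),\qquad \cE(x):=\tfrac12a(x)+J(x).
\]
These functions are convex and lower semicontinuous on $H$. We call $\cE$ the
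energy.

The process $W$ is a cylindrical Wiener process on a separable Hilbert space
$U$, the filtration satisfies the usual conditions, and $X_0$ is
$\cF_0$-measurable. The map $B:\Omega\times[0,T]\times H\to\cL^2(U,H)$ is
measurable for the product of the progressive and Borel $\sigma$-algebras, and
\begin{equation}\label{eq:lin}
\norm{B(t,x)}_2\le N(1+\norm{x}).
\end{equation}
The continuity hypothesis of \cite{MS} is
\begin{itemize}
\item[(B2)] $\norm{B(t,x)-B(t,y)}_2\le N_R\norm{x-y}$ whenever
$\norm{x},\norm{y}\le R$.
\end{itemize}
We shall only need the following weaker condition, in which $w(t):=t$. If
$\cE(X_0)<\infty$ a.s., one may take $w:=1$ instead.
\begin{itemize}
\item[(B3)] There is $m\ge0$ such that, for all $x,y$ of finite energy with
$\norm{x},\norm{y}\le R$,
\[
\norm{B(t,x)-B(t,y)}_2\le N_R\bigl(1+w(t)\cE(x)+w(t)\cE(y)\bigr)^m\norm{x-y}.
\]
\end{itemize}
The constants $N$ and $N_R$ do not depend on $(\omega,t)$, and $N_R$ is
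increasing in $R$.

\begin{defi}
A solution to \eqref{eq:0} consists of an adapted process $X$ and a predictable
$L^1(D)$-valued process $\xi$ such that, almost surely,
$X\in C([0,T];H)\cap L^2(0,T;V)$, $\xi\in\beta(X)$ a.e., both $\xi$ and
$\xi X=j(X)+j^*(\xi)$ are integrable on $(0,T)\times D$, and
\[
X_t+\int_0^t(AX+\xi)\,ds=X_0+\int_0^tB(s,X_s)\,dW\qquad\forall t\in[0,T].
\]
It belongs to $\cJ_p$ if
$X_T^{*2}+\int_0^Ta(X)+\int_0^T\!\int_D\xi X\in L^{p/2}(\Omega)$.
\end{defi}
These are the strong solutions of class $\cJ_0$ of \cite{MS}. We shall use two
results from \cite[\S\S3--5]{MS}.

\begin{thm}[Marinelli and Scarpa]\label{thm:MS}
\emph{(a)} Under \emph{(B2)}, equation \eqref{eq:0} has a unique solution. It
belongs to $\cJ_p$ if $X_0\in L^p(\Omega;H)$, $p\in[0,\infty[$.

\emph{(b)} Let $Y,v,g$ be adapted and $G$ progressive, with
$dY+(v+g)\,dt=G\,dW$ and $Y_0\in H$. Suppose that, almost surely,
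$Y\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $v\in L^2(0,T;V')$,
$\norm{G}_2\in L^2(0,T)$, and that $g$ and $j(\alpha Y)+j^*(\alpha g)$ are
integrable on $(0,T)\times D$ for some $\alpha>0$. Then
\[
\norm{Y_t}^2+2\int_0^t\Bigl(\ip{v}{Y}+\int_DgY\Bigr)ds
=\norm{Y_0}^2+\int_0^t\norm{G}_2^2\,ds+2\int_0^tYG\,dW.
\]
\end{thm}

The following theorem is the main result of this paper.

\begin{thm}\label{thm:main}
Assume \emph{(B3)}, and let $X_0\in L^p(\Omega;H)$, $p\in[0,\infty[$. Then
\eqref{eq:0} has a unique solution, which belongs to $\cJ_p$. With
$G:=B(\cdot,X)$ and $M:=\int_0^\cdot G\,dW$, the following holds for
$0<\delta<b\le T$.
\begin{itemize}
\item[\emph{(a)}] $[X]_\delta<\infty$ almost surely and, if $p>0$,
\[
\norm[\big]{[X]_\delta}_{L^p(\Omega)}\le C(p,\kappa,N,T)\,\delta^{-1/2}
\bigl(1+\norm{X_0}_{L^p(\Omega;H)}\bigr).
\]
Almost surely, $[X]_0<\infty$ if and only if
\begin{equation}\label{eq:trace}
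\norm{X_0-(I+hA_2)^{-1}X_0}+\norm{X_0-(I+h\beta)^{-1}X_0}=O(\ell(h))
\quad\text{as }h\to0.
\end{equation}
This is the case, in particular, if $\cE(X_0)<\infty$.

\item[\emph{(b)}] If $G$ has continuous paths in $\cL^2(U,H)$, then almost surely
\[
\lim_{h\to0}\frac{\osc_{[\delta,b]}(X-M,h)}{\ell(h)}=0,\qquad
\lim_{h\to0}\frac{\osc_{[\delta,b]}(X,h)}{\ell(h)}=\max_{[\delta,b]}\norm{G}_\op.
\]
If $A$ is symmetric then, with no continuity assumption on $G$, almost surely
\begin{equation}\label{eq:sym}
\limsup_{h\to0}\frac{\osc_{[\delta,b]}(X,h)}{\ell(h)}
\le\esssup_{[\delta,b]}\norm{G}_\op.
\end{equation}

\item[\emph{(c)}] For every $r\in[1,\infty[$, the function $t\mapsto t\,\cE(X_t)$
is almost surely in $L^r(0,T)$ and, if $p>0$,
\[
\norm[\big]{t\,\cE(X_t)}_{L^{p/2}(\Omega;L^r(0,T))}
\le C(p,r,\kappa,N,T)\bigl(1+\norm{X_0}^2_{L^p(\Omega;H)}\bigr).
\]
If $\cE(X_0)<\infty$ a.s., then $\cE(X)\in L^r(0,T)$ a.s. Moreover, almost surely,
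\[
\int_\delta^Te^{cJ(X_t)}\,dt<\infty\qquad\text{whenever}\quad
c\,\esssup_{[0,T]}\norm{G}_2^2<2.
\]
If $A$ is symmetric, the last assertion holds with $\cE$ in place of $J$.
\end{itemize}
\end{thm}
Note that $G$ is continuous if (B2) holds and $B$ is continuous in $t$.

\medskip

In \S\S\ref{sec:comp}--\ref{sec:en} we prove (a)--(c) for an arbitrary solution,
assuming only \eqref{eq:lin}. Theorem~\ref{thm:MS}(b) gives
\begin{equation}\label{eq:energy}
\norm{X_t}^2+2\int_0^t\Bigl(a(X)+\int_D\xi X\Bigr)ds
=\norm{X_0}^2+\int_0^t\norm{G}_2^2\,ds+2\int_0^tXG\,dW.
\end{equation}
If $1+\norm{X_0}\le R$ for a constant $R$, the BDG and Gronwall inequalities
yield, for all $r\in[1,\infty[$,
\begin{equation}\label{eq:ap}
\norm[\Big]{X_T^{*2}+\int_0^Ta(X)+\int_0^T\!\!\int_D\xi X}_{L^r(\Omega)}
\le C(r,N,T)R^2.
\end{equation}

\begin{rmk}\label{rmk:loc}
A solution remains a solution under $\P(\cdot\,|\,F)$ for non-null $F\in\cF_0$.
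Take $F=\{2^{k-1}\le1+\norm{X_0}<2^k\}$ and sum over $k$. This shows that, to
bound the $L^p$-norm of a functional of the solution by a multiple of
$1+\norm{X_0}_{L^p(\Omega;H)}$, and to prove its a.s.\ finiteness for general
$X_0$, it suffices to bound that norm by a multiple of $R$ when
$1+\norm{X_0}\le R$. In particular, by \eqref{eq:ap}, every solution with
$X_0\in L^p(\Omega;H)$ belongs to $\cJ_p$.
\end{rmk}

\section{Comparison with the deterministic flow}\label{sec:comp}
Jensen's inequality for sub-Markovian operators and (ii) imply
$J((I+\lambda A_2)^{-1}x)\le J(x)$, hence also $J(e^{-tA_2}x)\le J(x)$. The first
inequality implies that $\cA:=A_2+\partial J$ is maximal monotone on $H$
\cite[Proposition~2.17]{Bre}. It also gives
$\ip{\eta}{y-(I+\lambda A_2)^{-1}y}\ge0$ for $\eta\in\partial J(y)$. Thus
$\ip{\eta}{Ay}\ge0$ if $y\in\dom(\cA)$, so that
\begin{equation}\label{eq:acute}
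\norm{Ay}^2+\norm{\eta}^2\le\norm{Ay+\eta}^2.
\end{equation}
The domain of $\cA$ contains $\dom(A_2)\cap L^\infty(D)$, which is dense in $H$
by (iii).

Let $\abs{\cA y}$ be the least norm of an element of $\cA y$, and $+\infty$ if
$y\notin\dom(\cA)$. This is a lower semicontinuous function of $y$. Let $S$ be
the contraction semigroup on $H$ generated by $-\cA$. If $x\in\dom(\cA)$, then
$u=S(\cdot)x$ is Lipschitz and $-u'\in\cA u$ a.e. Its right derivative exists
everywhere and has norm $\abs{\cA u(t)}$, which is nonincreasing in $t$
\cite[Th\'eor\`eme~3.1]{Bre}. Define
\[
K(h,x):=\inf_{y\in H}\bigl(\norm{x-y}+h\abs{\cA y}\bigr).
\]
This function is increasing in $h$ and $1$-Lipschitz in $x$, and
\begin{equation}\label{eq:K}
K(h,S(t)x)\le K(h,x)\le\norm{x},\qquad\norm{S(t+h)x-S(t)x}\le2K(h,x).
\end{equation}

The estimates in the next lemma are of classical type. We prove them in the
form we need.
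\begin{lemma}\label{lm:det}
For all $x\in H$ and $h>0$:
\begin{itemize}
\item[\emph{(a)}] $h\abs{\cA S(h)x}\le3\kappa K(h,x)$;
\item[\emph{(b)}] $K(h,x)\le4\sup_{t\le h}\norm{S(t)x-x}$;
\item[\emph{(c)}] $\frac14K(h,x)\le\norm{x-(I+hA_2)^{-1}x}
+\norm{x-(I+h\beta)^{-1}x}\le2K(h,x)$;
\item[\emph{(d)}] $K(h,x)^2\le h\bigl(\kappa^2a(x)+4J(x)\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By lower semicontinuity we may assume $x\in\dom(\cA)$. Then $u:=S(\cdot)x$
satisfies $u'+Au+\zeta=0$, where $\zeta\in\partial J(u)$ is bounded in $H$ by
\eqref{eq:acute}. Let $y\in\dom(\cA)$, $\eta\in\partial J(y)$, and
\[
f:=Ay+\eta,\quad v:=u-y,\quad\psi:=J(u)-J(y)-\ip{\eta}{v},\quad
R:=\norm{x-y}+h\norm{f}.
\]
Then $\norm{v}\le R$ on $[0,h]$ and $0\le\psi\le\ip{\zeta-\eta}{v}$. By the chain
rule \cite[Lemme~3.3]{Bre}, $\psi'=\ip{\zeta-\eta}{u'}$. Testing
$u'+Av+\zeta-\eta=-f$ with $v$ gives
\[
\int_0^h\bigl(a(v)+\psi\bigr)\le\tfrac12\norm{x-y}^2+h\norm{f}R\le R^2.
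\]
The difference quotient $u_\eps:=(u(\cdot+\eps)-u)/\eps$ satisfies
$\frac12\frac{d}{dt}\norm{u_\eps}^2+a(u_\eps)\le0$. Multiply by $t^2$, integrate,
and let $\eps\to0$. By dominated convergence and Fatou's lemma,
\[
\tfrac12h^2\abs{\cA u(h)}^2+\int_0^ht^2a(u')\le\int_0^ht\norm{u'}^2.
\]
Finally, testing the equation with $tu'$ and integrating by parts,
\begin{align*}
\int_0^ht\norm{u'}^2
&=-\int_0^ht\ip{Av}{u'}-h\psi(h)+\int_0^h\psi-h\ip{f}{v(h)}+\int_0^h\ip{f}{v}\\
&\le\int_0^ht^2a(u')+\frac{\kappa^2}{4}\int_0^ha(v)+\int_0^h\psi+2R^2.
\end{align*}
Therefore $h^2\abs{\cA u(h)}^2\le2(\kappa^2+2)R^2\le9\kappa^2R^2$, which proves
(a).

For the other claims let $y:=(I+h\cA)^{-1}x$ and $f:=(x-y)/h\in\cA y$, so that
$K(h,x)\le2\norm{x-y}$. Write $f=f_1+f_2$ with $f_1=Ay$ and
$f_2\in\partial J(y)$.

(b) Let $\varpi$ be the supremum in the statement. By monotonicity,
\[
-\varpi\norm{x-y}\le\tfrac12\norm{S(h)x-y}^2-\tfrac12\norm{x-y}^2
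\le-\int_0^h\ip{f}{S(t)x-y}\,dt\le\varpi\norm{x-y}-\norm{x-y}^2.
\]
Hence $\norm{x-y}\le2\varpi$.

(c) Let $y_1:=(I+hA_2)^{-1}x$ and $y_2:=(I+h\beta)^{-1}x$. The maps
$x\mapsto x-y_i$ are contractions, and $\norm{x-y_i}\le h\abs{\cA x}$ by
\eqref{eq:acute}. Thus $\norm{x-y_i}\le K(h,x)$. Conversely, monotonicity gives
$h\ip{f_i}{y_i-y}\le\ip{x-y_i}{y_i-y}\le\ip{x-y_i}{x-y}$, while
$h\norm{f_i}\le\norm{x-y}$ by \eqref{eq:acute}. It follows that
$h\ip{f_i}{x-y}\le2\norm{x-y}\norm{x-y_i}$. Summing over $i$, we obtain
$\norm{x-y}\le2\sum_i\norm{x-y_i}$.

(d) One has
$\norm{x-y}^2/h=\ip{Ay}{x-y}+\ip{f_2}{x-y}\le\frac{\kappa^2}{4}a(x)+J(x)$.
\end{proof}

\begin{lemma}\label{lm:comp}
Let $P$ be a continuous semigroup of contractions on a closed set
$\cC\subseteq H$, and let $F:H\to\,]-\infty,\infty]$ be Borel and bounded below.
Assume that, for all $y$ in a dense subset of $\cC$, the function $z=P(\cdot)y$
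is Lipschitz with bounded energy on $[0,T]$ and, for a.e.\ $t$,
\[
\ip{Ax+z'(t)}{x-z(t)}+J(x)-J(z(t))\ge F(x)\qquad\forall x\in V.
\]
If $Y$ is $\cF_s$-measurable with values in $\cC$ and $Z_t:=P(t-s)Y$, then almost
surely, for all $t\in[s,T]$,
\[
\norm{X_t-Z_t}^2+2\int_s^tF(X)\le\norm{X_s-Y}^2+\int_s^t\norm{G}_2^2
+2\int_s^t(X-Z)G\,dW.
\]
\end{lemma}
\begin{proof}
First let $Y$ be a fixed element of the dense subset, and put $Z:=Y$ on $[0,s]$.
Since $j((X-Z)/2)\lesssim1+j(X)+j(Z)$, Theorem~\ref{thm:MS}(b) applies to $X-Z$,
with $v=AX+Z'$, $g=\xi$ and $\alpha=1/2$. The claim then follows from
$\xi(X-Z)\ge j(X)-j(Z)$. By locality of the stochastic integral, it extends to
$\cF_s$-measurable $Y$ with countably many values in the dense subset. A general
$Y$ is a uniform limit of such variables, and the corresponding processes $Z$
converge uniformly.
\end{proof}

The lemma applies with $\cC=H$, $P=S$ and $F=0$, because
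$\cE(S(t)y)\le\abs{\cA y}\norm{y}$ for $y\in\dom(\cA)$. Thus the deviation
$\Delta_s(t):=X_t-S(t-s)X_s$ satisfies
\begin{equation}\label{eq:Delta}
\norm{\Delta_s(t)}^2\le\int_s^t\norm{G}_2^2+2\int_s^t\Delta_sG\,dW.
\end{equation}

\begin{lemma}\label{lm:tail}
Let $\gamma,\Gamma,h>0$, and let $\sigma\le T$ be a stopping time such that
$\norm{G}_\op\le\gamma$ and $\norm{G}_2\le\Gamma$ a.e.\ on $]s,\sigma]$. Set
\[
\chi:=h^{-1/2}\sup\bigl\{\norm{\Delta_s(t)}:s\le t\le(s+h)\wedge\sigma\bigr\},
\qquad\sup\emptyset:=0.
\]
Then, for all $\eps,x>0$,
\[
\P(\chi>x\,|\,\cF_s)\le(1+1/\eps)^{\Gamma^2/(2\gamma^2)}
\exp\Bigl(-\frac{x^2}{2(1+\eps)\gamma^2}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $R\ge0$ be the right-hand side of \eqref{eq:Delta}, stopped at
$\sigma\vee s$. Then $d[R]\le4\gamma^2R\,dt$. The function
$\phi(t):=\bigl(2\gamma^2(t-s+\eps h)\bigr)^{-1}$ solves
$\phi'+2\gamma^2\phi^2=0$. By It\^o's formula,
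$\exp\bigl(\phi(t)R_t-\Gamma^2\int_s^t\phi\bigr)$ is therefore a positive
supermartingale starting from $1$. The claim follows from the maximal
inequality, as $\int_s^{s+h}\phi=\log(1+1/\eps)/(2\gamma^2)$.
\end{proof}

\section{Pathwise regularity via an iteration over time scales}\label{sec:path}
Let $q:=\lceil144\kappa^2\rceil$ and $h_n:=Tq^{-n}$, $n\ge0$. For $t\in\,]0,T[$
set $t_n:=h_n(\lfloor t/h_n\rfloor-1)^+$ and
\[
\chi_n(t):=h_n^{-1/2}\sup_{t_n\le s\le(t_n+3h_n)\wedge T}\norm{\Delta_{t_n}(s)},
\qquad\nu(t):=\sup_{t\le h\le T}h^{-1/2}K(h,X_0).
\]
The next estimate is the key step. It rests on the fact that the deterministic
flow regularizes at rate $h$, whereas the noise acts at rate $h^{1/2}$.

\begin{prop}\label{prop:key}
For $t\in\,]0,T[$ and $h_{n+1}<h\le h_n$,
\[
K(h,X_t)+\norm{X_{(t+h)\wedge T}-X_t}
\le C(\kappa)\,h^{1/2}\Bigl(\nu(t)+\sum_{i=0}^n2^{i-n}\chi_i(t)\Bigr).
\]
\end{prop}
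\begin{proof}
Let $b_i:=h_i^{-1/2}K(h_i,X_{t_i})$. Since $t_0=0$, we have $b_0\le\nu(t)$.
Moreover $t_i\le t_{i+1}\le t<t_i+2h_i$, so that
\[
K(h_{i+1},X_{t_{i+1}})\le h_i^{1/2}\chi_i(t)
+K\bigl(h_{i+1},S(t_{i+1}-t_i)X_{t_i}\bigr).
\]
If $t<h_i$, then $t_i=0$ and the last term is at most $h_i^{1/2}\nu(t)$, by
\eqref{eq:K}. In this case $b_{i+1}\le\sqrt q\,(\chi_i(t)+\nu(t))$.

If $t\ge h_i$, then $t_{i+1}-t_i\ge h_i-2h_{i+1}\ge h_i/2$. By
Lemma~\ref{lm:det}(a), the last term is at most
\[
h_{i+1}\abs{\cA S(h_i/2)X_{t_i}}\le\frac{6\kappa}{q}K(h_i,X_{t_i}).
\]
As $6\kappa/\sqrt q\le1/2$, in this case $b_{i+1}\le\sqrt q\,\chi_i(t)+b_i/2$.
By induction,
\[
b_n\le\sqrt q\,\Bigl(\nu(t)+\sum_{i<n}2^{i+1-n}\chi_i(t)\Bigr).
\]
Both $t$ and $(t+h)\wedge T$ lie in $[t_n,t_n+3h_n]$. Writing
$X=\Delta_{t_n}+S(\cdot-t_n)X_{t_n}$ and using \eqref{eq:K}, we see that the
left-hand side of the claim is at most $3h_n^{1/2}(\chi_n(t)+b_n)$.
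\end{proof}

\begin{lemma}\label{lm:Lambda}
The variable $\Lambda:=\sup_n\norm{\chi_n}_{L^{\Phi_2}(0,T)}$ is almost surely
finite, and
$\norm{\Lambda}_{L^p(\Omega)}\le C(p,N,T)(1+\norm{X_0}_{L^p(\Omega;H)})$ for
$p>0$. For each fixed $t$, $\chi_n(t)=o(\sqrt n)$ almost surely.
\end{lemma}
\begin{proof}
Let $\Gamma>0$ and $\sigma:=\inf\{t:N(1+\norm{X_t})>\Gamma\}\wedge T$. For
$0\le i<q^n$, let $\chi_{n,i}$ be the variable of Lemma~\ref{lm:tail} with
$s=ih_n$ and $h=3h_n$. Taking $\gamma=\Gamma$ and $\eps=1$, we get
\begin{equation}\label{eq:tail}
\P(\chi_{n,i}>x\,|\,\cF_{ih_n})\le\sqrt2\,e^{-x^2/(4\Gamma^2)}.
\end{equation}
Hence $E_{n,i}:=\exp(\chi_{n,i}^2/(16\Gamma^2))$ satisfies
$\E[E_{n,i}^2|\cF_{ih_n}]\le3$. For fixed $n$, the variables
$E_{n,i}-\E[E_{n,i}|\cF_{ih_n}]$ are orthogonal when their indices differ by at
least $3$. Their average over $i$ thus has $L^2$-norm at most $4q^{-n/2}$.
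Consequently
\[
\Xi:=\sup_nq^{-n}\sum_iE_{n,i}\qquad\text{satisfies}\qquad
\E\Xi\le2+4\sum_nq^{-n/2}\le7.
\]
On $\{\sigma=T\}$ we have $\chi_n(t)=\sqrt3\,\chi_{n,i}$ with $i=t_n/h_n$, and
each $i$ occurs for a set of $t$ of measure at most $2h_n$. On this event,
therefore, $T^{-1}\int_0^T\exp(\chi_n^2/(48\Gamma^2))\le2\Xi$, and Jensen's
inequality gives $\Lambda^2\le48\Gamma^2\log_2(2\Xi)$. We conclude that
\[
\P(\Lambda>x)\le\P\bigl(N(1+X_T^*)>\Gamma\bigr)+14\cdot2^{-x^2/(48\Gamma^2)}.
\]
If $1+\norm{X_0}\le R$, choose $x=Ru$ and $\Gamma=R\sqrt u$. By \eqref{eq:ap},
$\P(\Lambda>Ru)\le C(r,N,T)u^{-r}$ for every $r$. The claims on $\Lambda$ follow
by Remark~\ref{rmk:loc}. The last claim follows from \eqref{eq:tail} with
$x=n^{1/4}$ and the Borel-Cantelli lemma, letting $\Gamma\to\infty$.
\end{proof}

Since $\chi_n$ is a step function with steps of length at least $h_n$,
\begin{equation}\label{eq:supchi}
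\sup_t\chi_n(t)\le\Lambda\sqrt{\log(1+q^n)}.
\end{equation}
Proposition~\ref{prop:key} now implies that, for each $\delta\in\,]0,T[$, almost
surely,
\begin{equation}\label{eq:rough}
\sup_{t\in[\delta,T]}K(h,X_t)+\osc_{[\delta,T]}(X,h)=O(\ell(h)),\qquad
\norm{X_{\delta+h}-X_\delta}=o(\ell(h)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Taking Orlicz norms in Proposition~\ref{prop:key}, we obtain
\[
[X]_\delta\le C(\kappa)\bigl(\norm{\nu}_{L^{\Phi_2}(\delta,T)}+2\Lambda\bigr),
\qquad0\le\delta<T.
\]
As $\nu(t)\le t^{-1/2}\norm{X_0}$, this proves the claims for $\delta>0$.

By Lemma~\ref{lm:det}(c), condition \eqref{eq:trace} means that
$K(h,X_0)=O(\ell(h))$. By Lemma~\ref{lm:det}(d), it holds for data of finite
energy. It implies $\nu(t)\lesssim\sqrt{\log(eT/t)}$, so that
$\nu\in L^{\Phi_2}(0,T)$ and $[X]_0<\infty$. Conversely, if $[X]_0<\infty$, then
$\norm{X_h-X_0}=O(\ell(h))$. Also $\norm{\Delta_0(h)}=O(\ell(h))$ by
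\eqref{eq:supchi}. Hence $\norm{S(h)X_0-X_0}=O(\ell(h))$, and
Lemma~\ref{lm:det}(b) gives $K(h,X_0)=O(\ell(h))$.
\end{proof}

\section{The exact modulus of continuity}\label{sec:levy}
In this section all time intervals are intersected with $[0,T]$, and the
constants in $O(\cdot)$ may be random. We first show that the drift is
negligible in each fixed direction.

\begin{lemma}\label{lm:var}
Let $e\in V\cap L^\infty(D)$ and $\delta>0$. Almost surely, the total variations
of $\ip{X-M}{e}$ and of $\ip{S(\cdot-s)X_s}{e}$ over $[s,s+h]$ are $o(\ell(h))$,
uniformly in $s\in[\delta,T]$.
\end{lemma}
\begin{proof}
The graph $\beta$ is bounded on bounded sets. Hence for each $\eps>0$ there is
$C_\eps$ such that
\[
\abs{\ip{Ax}{e}}+\int_D\abs{\eta e}\le\eps\Bigl(a(x)+\int_D\eta x\Bigr)+C_\eps
\qquad\text{if }x\in V,\ \eta\in\beta(x)\text{ a.e.}
\]
By \eqref{eq:energy}, \eqref{eq:rough} and \eqref{eq:levy}, we have
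$\int_s^{s+h}\bigl(a(X)+\int_D\xi X\bigr)=O(\ell(h))$ uniformly in $s\ge\delta$.
As $\eps$ is arbitrary, the first claim follows. Similarly, for
$x\in\dom(\cA)$, the variation of $\ip{S(\cdot)x}{e}$ over $[0,h]$ is at most
\[
\frac\eps2\bigl(\norm{x}^2-\norm{S(h)x}^2\bigr)+C_\eps h
\le2\eps\norm{x}K(h,x)+C_\eps h.
\]
This bound extends to all $x\in H$ by lower semicontinuity of the variation.
It remains to take $x=X_s$ and use \eqref{eq:rough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for continuous $G$]
\emph{Step 1.} Fix an integer $L$. Let $h\to0$ along the sequence $2^{-n}$, and
let $s$ range over the multiples of $h$ in $[\delta/2,T]$. We claim that
\begin{equation}\label{eq:lead}
\max_s\sup_{t\in[s,s+Lh]}\norm{\Delta_s(t)-(M_t-M_s)}=o(\ell(h))\qquad\text{a.s.}
\end{equation}
Choose an orthonormal basis $(e_i)$ of $H$ in $V\cap L^\infty(D)$. Let $Q_k$ be
the projection onto the orthogonal complement of $e_1,\dots,e_k$. Each path of
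$G$ has compact range. Hence, for given $\eps>0$, the events
$\Omega_k:=\{\sup_t\norm{Q_kG_t}_2\le\eps\}$ cover $\Omega$.

Fix $k$. By Lemma~\ref{lm:var}, $\ip{\Delta_s}{e_i}$ is the sum of
$\ip{M-M_s}{e_i}$ and a continuous adapted process whose variation on
$[s,s+Lh]$ is $o(\ell(h))$. On this interval $\norm{\Delta_s}=O(\ell(h))$, by
\eqref{eq:rough} and \eqref{eq:K}. Subtracting It\^o's formula for
$\sum_{i\le k}\ip{\Delta_s}{e_i}^2$ from \eqref{eq:Delta}, we find that
$Y:=Q_k\Delta_s$ satisfies
\begin{equation}\label{eq:Y}
\norm{Y_t}^2\le2\mu_t+o(\ell(h)^2),\qquad\mu_t:=\int_s^tYQ_kG\,dW,
\end{equation}
uniformly in $s$ and $t\in[s,s+Lh]$. By It\^o's formula, \eqref{eq:Y} also holds
for $Y:=Q_k(M-M_s)$.

In either case let $\lambda:=(2\eps^2Lh)^{-1}$. The exponential martingale
inequality gives
\[
\P\Bigl(\sup_t\bigl(\mu_t-\tfrac\lambda2[\mu]_t\bigr)\ge2\eps^2L\,\ell(h)^2\Bigr)
\le h^2.
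\]
By the Borel-Cantelli lemma, for small $h$ this event occurs for no $s$. On
$\Omega_k$ we have $\lambda[\mu]_t\le\frac12\sup_{[s,s+Lh]}\norm{Y}^2$ for
$t\le s+Lh$. Therefore, on $\Omega_k$,
\begin{equation}\label{eq:high}
\max_s\sup_{[s,s+Lh]}\norm{Y}^2\le\bigl(8\eps^2L+o(1)\bigr)\ell(h)^2
\end{equation}
for both choices of $Y$. The first $k$ components of $\Delta_s-(M-M_s)$ are
$o(\ell(h))$, and $\eps$ is arbitrary, so \eqref{eq:lead} follows.

\emph{Step 2.} Let $\delta\le t\le t'\le t+h$, with $h$ small. Choose $s$ on the
grid with $Lh\le t-s<(L+1)h$. By \eqref{eq:lead}, with $L+2$ in place of $L$,
\[
(X-M)_{t'}-(X-M)_t=S(t'-s)X_s-S(t-s)X_s+o(\ell(h)).
\]
By Lemma~\ref{lm:det}(a) and \eqref{eq:rough}, the difference on the right has
norm at most
\[
h\abs{\cA S(Lh)X_s}\le\frac{3\kappa}{L}K(Lh,X_s)\le\frac{c}{\sqrt L}\,\ell(h)
\]
for small $h$, with $c$ independent of $L$. Letting $L\to\infty$ gives
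$\osc_{[\delta,T]}(X-M,h)=o(\ell(h))$ for dyadic $h$, hence for all $h$ by
monotonicity.

\emph{Step 3.} It remains to show that $\osc_{[\delta,b]}(M,h)/\ell(h)$ tends to
$\gamma:=\max_{[\delta,b]}\norm{G}_\op$. For a unit vector $e$, the density of
$[\ip{M}{e}]$ is $\norm{G^*e}_U^2$. Apply \eqref{eq:levy} to arbitrarily fine
finite nets of the unit sphere in the span of $e_1,\dots,e_k$. This shows that
$(I-Q_k)M$ contributes at most $\gamma$ to the upper limit. By \eqref{eq:high}
with $L=2$, the contribution of $Q_kM$ is at most $8\eps$ on $\Omega_k$.
Conversely, by continuity, some $e$ in a fixed countable dense set of unit
vectors satisfies $\norm{G^*e}_U\ge\gamma-\eps$ on a subinterval of
$[\delta,b]$. By \eqref{eq:levy}, the lower limit is at least $\gamma-\eps$.
\end{proof}

For discontinuous $G$ we use the gradient structure instead.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for symmetric $A$]
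Here $\cA=\partial\cE$. We recall the classical inequality
\begin{equation}\label{eq:evi}
\norm{S(\tau)x-y}^2+2\tau\bigl(\cE(S(\tau)x)-\cE(y)\bigr)
+\tau^2\abs{\cA S(\tau)x}^2\le\norm{x-y}^2.
\end{equation}
To see it, let $x\in\dom(\cA)$ and $u=S(\cdot)x$, and integrate
$\frac12\frac{d}{dt}\norm{u-y}^2\le\cE(y)-\cE(u)$, using
$\cE(u(t))\ge\cE(u(\tau))+(\tau-t)\abs{\cA u(\tau)}^2$. The general case follows
by lower semicontinuity. The choice $y=S(\tau)x$ gives
\begin{equation}\label{eq:slope}
\tau\abs{\cA S(\tau)x}\le\norm{S(\tau)x-x}.
\end{equation}

Let $\tau\to0$ along the dyadic fractions $(b-\delta)2^{-l}$ of $b-\delta$, and
set
\[
s_i:=\delta+i\tau,\qquad y_i:=S(\tau)X_{s_{i-1}},\qquad
u_i:=\frac{\norm{y_{i+1}-y_i}}{\ell(\tau)},\qquad
v_i:=\frac{\norm{X_{s_i}-y_i}}{\ell(\tau)},
\]
for $i\ge1$ with $s_i\le b$. By \eqref{eq:rough}, there is a finite random $c>0$
such that, for every fixed $L$ and all sufficiently small $\tau$,
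\begin{equation}\label{eq:c}
\sup_{t\in[s_{i-1},s_i]}\norm{X_t-y_i}\le c\,\ell(\tau),\qquad
\norm{y_{i+n}-y_i}\le c\sqrt n\,\ell(\tau)\quad(1\le n\le L).
\end{equation}

Fix rationals $0<\gamma<\gamma_1<\gamma_2$ and $\Gamma>0$. Let $\sigma\le T$ be
the stopping time at which the set
$\{t\ge\delta:\norm{G_t}_\op>\gamma\text{ or }\norm{G_t}_2>\Gamma\}$ starts to
have positive measure. It suffices to bound the upper limit in \eqref{eq:sym}
by $\gamma_2$ on the event $\{\sigma\ge b\}$.

Choose $\theta$ with $2\theta\gamma^2<1<2\theta\gamma_1^2$. By
Lemma~\ref{lm:tail}, the variable $\chi$ associated with $[s_{i-1},s_i]$
satisfies $\E[e^{\theta\chi^2}|\cF_{s_{i-1}}]\le C$, uniformly in $i$ and
$\tau$. By successive conditioning, the probability that $\sigma\ge b$ and that a
given sum of $L$ consecutive $v_i^2$ exceeds $\gamma_1^2$ is at most
$C^L\tau^{2\theta\gamma_1^2}$. There are $O(1/\tau)$ such sums. Hence, almost
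surely on $\{\sigma\ge b\}$, for every $L$, they are all at most $\gamma_1^2$
once $\tau$ is small.

For an index $e>L$ and $n\le L$, put
\[
Q_n:=\sum_{i=e-n}^{e-1}u_i^2,\qquad Q'_n:=\sum_{i=e-n}^{e-1}v_i^2\le\gamma_1^2,
\qquad\Sigma_n:=Q_n+Q'_n.
\]
Sum \eqref{eq:evi} with $x=X_{s_i}$ and $y=y_i$, and use convexity. This gives
\[
\ell(\tau)^2(Q_n-Q'_n)\le2\tau\bigl(\cE(y_{e-n})-\cE(y_e)\bigr)
\le2\tau\abs{\cA y_{e-n}}\,\norm{y_e-y_{e-n}}.
\]
By \eqref{eq:slope}, $\tau\abs{\cA y_{i+1}}\le\ell(\tau)(u_i+v_i)$. Together with
\eqref{eq:c}, this yields
\begin{equation}\label{eq:ode}
\bigl((Q_n-Q'_n)^+\bigr)^2\le8c^2n\,(\Sigma_{n+1}-\Sigma_n),\qquad n<L.
\end{equation}
Fix an integer $k$, let $n_0:=2k+1<L$, and suppose that $Q_{n_0}>\gamma_2^2$.
Then, for $n_0\le n<L$,
\[
Q_n-Q'_n\ge\frac{\gamma_2^2-\gamma_1^2}{\gamma_2^2+\gamma_1^2}\,\Sigma_n,\qquad
\Sigma_{n+1}\le\Sigma_n+2c^2\le(1+2c^2\gamma_2^{-2})\Sigma_n.
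\]
So \eqref{eq:ode} implies $\Sigma_n^{-1}-\Sigma_{n+1}^{-1}\ge\eps/n$, with
$\eps>0$ depending only on $c,\gamma_1,\gamma_2$. Summing, we get
$\gamma_2^{-2}\ge\eps\sum_{n_0\le n<L}1/n$. Choose $L$ so large that this is
false. Then $Q_{n_0}\le\gamma_2^2$ for all $e>L$ and all small $\tau$.

Given a small $h$, choose $\tau$ with $k\tau\le h<2k\tau$. Let $s\le t\le s+h$ be
points of $[\delta,b]$. If $t\le s_L$, then $\norm{X_t-X_s}=o(\ell(h))$ by the
second part of \eqref{eq:rough}. Otherwise $t\in\,]s_{e-1},s_e]$ and
$s\in\,]s_{e-n-1},s_{e-n}]$, with $e>L$ and $n\le h/\tau+1\le n_0$. By
\eqref{eq:c} and the Cauchy-Schwarz inequality,
$\norm{X_t-X_s}\le(\gamma_2\sqrt n+2c)\ell(\tau)$. The upper limit in
\eqref{eq:sym} is thus at most $\gamma_2\sqrt{1+1/k}+2c/\sqrt k$. Letting
$k\to\infty$ completes the proof.
\end{proof}

\begin{example}
Inequality \eqref{eq:sym} can fail if $A$ is not symmetric and $G$ is not
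continuous. Let $D=\,]0,2\pi[$, let $V$ be the periodic Sobolev space of order
$1/3$, and let $A=I+\partial_x^{2/3}$. Its Fourier symbol is
$\lambda_k=1+\abs{k}^{2/3}e^{i\pi\operatorname{sgn}(k)/3}$. The semigroup is
$e^{-t}$ times convolution with a probability measure (a wrapped one-sided
stable law), and $\sum_k\abs{\lambda_k}^{-2}<\infty$. Thus (i)--(iv) hold.

Take $\beta=0$, $X_0=0$, $U=\erre^2$, and disjoint intervals
$E_n\subset[\delta,b]$. On $E_n$, let $B(t)$ be an isometry onto the span of
$\cos k_nx$ and $\sin k_nx$. Elsewhere let $B=0$. The right-hand side of
\eqref{eq:sym} is then $1$. On $E_n$, the corresponding component of $X$ is a
complex Ornstein-Uhlenbeck process $Z$ with rate $\lambda_{k_n}$. Set
$z:=\lambda_{k_n}h$. If $[s,s+(L+1)h]\subset E_n$, then, given $\cF_s$, the real
part of $Z_{s+(L+1)h}-Z_{s+Lh}$ is Gaussian with variance
\[
h\,\frac{1-e^{-2\Re z}+\abs{1-e^{-z}}^2(1-e^{-2L\Re z})}{2\Re z}.
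\]
As $L\to\infty$, the fraction tends to $(1-\Re e^{-z})/\Re z$, which equals
$1+u/2+O(u^2)$ at $z=ue^{i\pi/3}$. We can therefore fix $u>0$, $L$ and
$\theta>1$ such that, for $h=uk_n^{-2/3}$ and large $k_n$, the variance is at
least $\theta^4h$. The modulus of the increment then exceeds $\theta\ell(h)$
with conditional probability at least $h^{1/\theta}$. The number of disjoint
blocks of length $(L+1)h$ in $E_n$ is of order $\abs{E_n}/h$. If $k_n$ is large
enough, such an increment occurs in $E_n$ with probability at least $1-2^{-n}$.
The left-hand side of \eqref{eq:sym} is then almost surely at least $\theta$.
\end{example}

\section{Higher integrability of the energy}\label{sec:en}
The point of the next lemma is that the It\^o correction only counts while $X$
is outside $\cC$.

\begin{lemma}\label{lm:level}
Let $\cC$, $P$, $F$ be as in Lemma~\ref{lm:comp}, with $\cC$ convex and
$0\in\cC$. Assume that $X_0$ is bounded. For every nondecreasing $\varphi\ge0$ in
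$C^1([0,T])$ and every stopping time $\sigma\le T$,
\[
2\E\int_0^\sigma\varphi F(X)\ind{\{X\notin\cC\}}
\le\varphi(0)\E\norm{X_0}^2\ind{\{X_0\notin\cC\}}
+\E\int_0^\sigma\bigl(\varphi\norm{G}_2^2+\varphi'\norm{X}^2\bigr)
\ind{\{X\notin\cC\}}.
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto $\cC$, and $\rho:=\norm{X-\Pi X}^2$. On each
interval $[t_i,t_{i+1}]$ of a partition of $[s,t]$, apply Lemma~\ref{lm:comp}
with $Y=\Pi X_{t_i}$. Since $Z$ stays in $\cC$, we have
$\rho_{t_{i+1}}\le\norm{X_{t_{i+1}}-Z_{t_{i+1}}}^2$. As the mesh tends to zero,
$Z\to\Pi X$ uniformly, because the path of $\Pi X$ is continuous with compact
range. Summing and passing to the limit, we obtain
\[
\rho_t-\rho_s\le\int_s^t\bigl(\norm{G}_2^2-2F(X)\bigr)+2\int_s^t(X-\Pi X)G\,dW.
\]
By continuity, this holds almost surely for all $s\le t$. Thus $\rho$ is a
continuous semimartingale, which differs from the process on the right by a
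nonincreasing process, and $d[\rho]\le4\rho\norm{G}_2^2\,dt$.

Let $f_\eps(x):=\sqrt{x^2+\eps^2}-\eps$. It\^o's formula for
$\varphi f_\eps(\rho)$ and \eqref{eq:ap} give
\[
2\E\int_0^\sigma\varphi f_\eps'(\rho)F(X)\le\varphi(0)\E f_\eps(\rho_0)
+\E\int_0^\sigma\Bigl(\varphi'f_\eps(\rho)
+\varphi\bigl(f_\eps'(\rho)+2\rho f_\eps''(\rho)\bigr)\norm{G}_2^2\Bigr).
\]
As $\eps\to0$, $f_\eps'(\rho)$ increases to $\ind{\{X\notin\cC\}}$, and
$\rho f_\eps''(\rho)\to0$ boundedly. Since
$f_\eps(\rho)\le\rho\le\norm{X}^2\ind{\{X\notin\cC\}}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $x\in V$ and $u=e^{-tA_2}x$. Lemma~\ref{lm:det}(a),(d) and \eqref{eq:K}, for
$\beta=0$, give
\[
a(u)=\ip{Au}{u-x}+\ip{Au}{x}\le6\kappa^3a(x)+\tfrac12a(u)+\tfrac12\kappa^2a(x).
\]
Hence $\abs{x}_*^2:=\sup_{t\ge0}a(e^{-tA_2}x)$ defines a norm on $V$, lower
semicontinuous on $H$, with $a\le\abs{\cdot}_*^2\le c_\kappa a$ and
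$c_\kappa:=13\kappa^3$.

By Remark~\ref{rmk:loc} we may assume $1+\norm{X_0}\le R$. We may also assume
$r\ge\max(2,p/2)$. Define
\[
\eps:=\frac{r-1}{2c_\kappa}\int_0^1(1-\sqrt s)^2s^{r-2}\,ds,\qquad
\Theta:=\max\bigl(\abs{\cdot}_*^2,J/\eps\bigr).
\]
Then $\cE\le\Theta\le C(r,\kappa)\cE$. For $\lambda>0$, the set
$\cC:=\{\Theta\le\lambda\}$ is closed, convex and invariant under
$P(t):=e^{-tA_2}$, and $\cC\cap\dom(A_2)$ is dense in it. Along the orbits of
this subset, $\ip{Ax+z'}{x-z}=a(x-z)$. Lemma~\ref{lm:level} therefore applies
with
\[
F_\lambda(x):=c_\kappa^{-1}\bigl((\abs{x}_*-\sqrt\lambda)^+\bigr)^2+J(x)-\eps\lambda.
\]
Consider the mean of $F_\lambda(x)$ over $\lambda\in[0,\Theta(x)]$ with respect
to $\lambda^{r-2}d\lambda$. It is at least $\eps\Theta(x)/r$ if
$\Theta(x)=J(x)/\eps$. By the choice of $\eps$, it is at least $\eps\Theta(x)$ if
$\Theta(x)=\abs{x}_*^2$. As $F_\lambda$ decreases in $\lambda$, the mean over
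$[0,\Theta_L(x)]$ is no smaller, where $\Theta_L:=\Theta\wedge L$. Thus
\[
(r-1)\int_0^LF_\lambda(x)\ind{\{\Theta(x)>\lambda\}}\lambda^{r-2}\,d\lambda
\ge\frac\eps r\,\Theta_L(x)^r.
\]
Integrate the inequality of Lemma~\ref{lm:level}, with $\varphi(t)=t^r$ and
$\sigma=T$, against $(r-1)\lambda^{r-2}d\lambda$ on $[0,L]$. We get
\[
\frac{2\eps}{r}\E\int_0^T\bigl(t\,\Theta_L(X)\bigr)^r
\le\E\int_0^T\bigl(t\norm{G}_2^2+r\norm{X}^2\bigr)\bigl(t\,\Theta_L(X)\bigr)^{r-1}.
\]
H\"older's inequality, \eqref{eq:ap} and the limit $L\to\infty$ give
$\norm{t\,\cE(X)}_{L^r(\Omega\times(0,T))}\le C(r,\kappa,N,T)R^2$. This proves
the first claim. With $\varphi=1$ we obtain instead
\[
\frac{2\eps}{r}\E\int_0^T\Theta_L(X)^r\le\E\norm{X_0}^2\Theta(X_0)^{r-1}
+\E\int_0^T\norm{G}_2^2\,\Theta_L(X)^{r-1}.
\]
If also $\cE(X_0)\le R$, this bounds $\cE(X)$ in $L^r(\Omega\times(0,T))$ in
terms of $r,\kappa,N,T,R$ only. Conditioning as in Remark~\ref{rmk:loc} proves
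the second claim.

For the exponential bounds, let $\Psi:=J$ and $P(t):=e^{-tA_2}$. If $A$ is
symmetric, we may instead let $\Psi:=\cE$ and $P(t):=I$. In both cases
Lemma~\ref{lm:level} applies with $\cC=\{\Psi\le\lambda\}$ and $F=\Psi-\lambda$.
By Fubini's theorem, there is $s<\delta$ with $\cE(X_s)<\infty$ a.s. Taking $s$
as the origin of time and conditioning, we may assume $\cE(X_0)\le\lambda_0$.
For $\Gamma>0$, let
\[
\sigma:=\inf\Bigl\{t:\int_0^t\ind{\{\norm{G}_2>\Gamma\}}>0\Bigr\}\wedge T,\qquad
g(\lambda):=\E\int_0^\sigma(\Psi(X)-\lambda)^+.
\]
The function $g$ is finite by \eqref{eq:ap}, and Lipschitz. The lemma says that
$2g\le-\Gamma^2g'$ a.e.\ on $]\lambda_0,\infty[$. Hence
$g(\lambda)=O(e^{-2\lambda/\Gamma^2})$, and so
$\E\int_0^\sigma e^{c\Psi(X)}<\infty$ for $c<2/\Gamma^2$. It remains to let
$\Gamma$ and $c$ range over the rationals.
\end{proof}

\begin{rmk}
The value $r=\infty$ is not allowed. Let $A$ be the Dirichlet Laplacian, with
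eigenpairs $(\lambda_n,e_n)$, and let $\beta=0$ and $X_0=0$. Let $B$ map the
$k$-th basis vector of $U=\ell^2$ to $2^{-k}e_{n_k}$. Then
$2^k\lambda_{n_k}^{1/2}\ip{X_t}{e_{n_k}}$ is a standard Ornstein-Uhlenbeck
process evaluated at time $\lambda_{n_k}t$. Its supremum over $[T/2,T]$ tends to
infinity in probability as $n_k\to\infty$. If $n_k$ grows fast enough, then
$X\notin L^\infty(T/2,T;V)$ almost surely. We do not know whether the
exponential bound for $\cE$ holds without symmetry.
\end{rmk}

\section{Existence and uniqueness}\label{sec:wp}
\begin{lemma}\label{lm:stab}
For each $n$, let $X^n$ and $\tilde X^n$ solve equations of the form
\eqref{eq:0} with the same initial datum and with stochastic integrands $G^n$
and $\tilde G^n$. Suppose that
\[
\norm{G^n-\tilde G^n}_2\le L_n\norm{X^n-\tilde X^n}+\eta_n,
\]
where $L_n$ and $\eta_n$ are progressive, $\int_0^TL_n^2$ is bounded in
probability, and $\int_0^T\eta_n^2\to0$ in probability. Then
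$(X^n-\tilde X^n)^*_T\to0$ in probability.
\end{lemma}
\begin{proof}
Let $Y:=X^n-\tilde X^n$. As in \cite[\S4]{MS}, Theorem~\ref{thm:MS}(b) and
monotonicity give
\[
d\norm{Y}^2\le2\bigl(L_n^2\norm{Y}^2+\eta_n^2\bigr)dt+2Y(G^n-\tilde G^n)\,dW.
\]
Let $\sigma\le T$ be the first time that $\int L_n^2$ reaches $k$ or
$\int\eta_n^2$ reaches $\eps$. Multiplying by $\exp(-3\int L_n^2)$ and taking
expectations, we get $\E\int_0^\sigma L_n^2\norm{Y}^2\le2e^{3k}\eps$. The BDG
inequality then gives $\E Y_\sigma^{*2}\le C(k)\eps$. Now let $n\to\infty$,
$\eps\to0$ and $k\to\infty$, in this order.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For two continuous adapted processes $X$ and $Y$, put
\[
L(X,Y):=N_{\lceil X^*\vee Y^*\rceil}\bigl(1+w\cE(X)+w\cE(Y)\bigr)^m.
\]
If $X$ and $Y$ are solutions with datum $X_0$, then $L(X,Y)\in L^2(0,T)$ almost
surely, by (c). Condition (B3) and Lemma~\ref{lm:stab} give $X=Y$, and the
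equation then determines $\xi$.

For existence, we may assume that $\norm{X_0}$ is bounded, and that $\cE(X_0)$
is bounded if $w=1$. Indeed, solutions can be pasted along a countable
$\cF_0$-measurable partition of $\Omega$. Let $\Pi_n$ be the projection in $H$
onto the bounded closed convex set $\{\cE\le n\}$. Then
\[
\norm{\Pi_nx}\le\norm{x},\qquad\cE(\Pi_nx)\le\cE(x),\qquad
\norm{x-\Pi_nx}\le\norm{x}\ind{\{\cE(x)>n\}}.
\]
The coefficient $B(t,\Pi_nx)$ is globally Lipschitz and satisfies
\eqref{eq:lin}. Let $X^n$ be the solution given by Theorem~\ref{thm:MS}(a), and
put $G^n:=B(\cdot,\Pi_nX^n)$ and $\eps_n:=\norm{X^n-\Pi_nX^n}$. By (B3),
\[
\norm{G^n-G^k}_2\le L(X^n,X^k)\bigl(\norm{X^n-X^k}+\eps_n+\eps_k\bigr).
\]
The bound \eqref{eq:ap} and the $L^r$-estimates of \S\ref{sec:en} are uniform in
$n$. Hence $L(X^n,X^k)$ is bounded in $L^4(0,T)$ in probability, and
$\eps_n\to0$ in $L^4(0,T)$ in probability. By Lemma~\ref{lm:stab}, $(X^n)$ is a
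Cauchy sequence in $L^0(\Omega;C([0,T];H))$. Let $X$ be its limit and
$G:=B(\cdot,X)$. By Fatou's lemma, $w\cE(X)\in L^r(0,T)$ a.s.\ for all finite
$r$. Since
\[
\norm{G^n-G}_2\le L(X^n,X)\bigl(\norm{X^n-X}+\eps_n\bigr),
\]
we have $G^n\to G$ in $L^2(0,T;\cL^2(U,H))$ in probability.

The coefficient $\tilde B(t,x):=G_t(1+\norm{x})/(1+\norm{X_t})$ is $N$-Lipschitz
and satisfies \eqref{eq:lin}. Let $(\tilde X,\xi)$ be the corresponding solution.
As
\[
\norm{\tilde B(\cdot,\tilde X)-G^n}_2
\le N\norm{\tilde X-X^n}+N\norm{X^n-X}+\norm{G-G^n}_2,
\]
Lemma~\ref{lm:stab} gives $X^n\to\tilde X$. Thus $\tilde X=X$ and
$\tilde B(\cdot,\tilde X)=B(\cdot,X)$, so $(X,\xi)$ solves \eqref{eq:0}. It
belongs to $\cJ_p$ by Remark~\ref{rmk:loc}.
\end{proof}

\begin{rmk}
Estimate \eqref{eq:ap} alone controls $L(X,Y)$ in $L^2(0,T)$ only for $m\le1/2$,
which corresponds to the usual threshold in local monotonicity conditions
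\cite{LR}. For an example beyond (B2), let $d=1$, $V=H_0^1(D)$ and $U=\erre$.
For every integer $k\ge2$, the superposition operator $B(x)=\sin(x^k)$ satisfies
(B3) with $w=1$, but it is not Lipschitz on any ball of $H$.
\end{rmk}

\end{document}
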